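\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\sc\large A short proof of Mestre's theorem\\ on isogenous hyperelliptic Jacobians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\section{Introduction}

Dividing the Jacobian $J(C)$ of a hyperelliptic curve of genus $g$ by a maximal isotropic subgroup of $J(C)[2]$ gives a principally polarized abelian variety. In genus $2$ this is generically another hyperelliptic Jacobian, and the quotient map is Richelot's isogeny. In higher genus this is exceptional. Smith [9] found families of examples in several particular genera, and Mestre [6] found a family with $g+1$ parameters in every genus, which Voloch [10] has recently used to produce isogenous Prym varieties.

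Mestre's proof is the only one we know. It builds a correspondence for even $g$ from two polynomial identities, and reaches odd $g$ by degeneration. It finds the dimension of the family by studying the involutions that preserve six branch points. It proves simplicity by an induction, which needs a Frobenius polynomial in genus $3$, two further specializations, and the simplicity of generic hyperelliptic Jacobians.

\medskip

The proof below treats all genera together, with no degeneration, induction or point count. The second curve turns out to be the curve of unordered pairs of points of $C$ with opposite abscissae, and this makes the isogeny evident. Simplicity comes from differentiating one vector of periods. The statement is as follows.

\medskip

\noindent
{\sc Theorem} (Mestre).-- {\it Let $g\geq 1$, let $a_1,\ldots,a_g,v$ be indeterminates, and put
$$K=\Q(a_1,\ldots,a_g,v),\qquad \eps=(-1)^g,\qquad b_i=\frac{a_iv^2-1}{a_i-v^2}.$$
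Consider the curves
\begin{align*}
C:\quad y^2&=(x-v)(vx-1)(x^2-a_1)\cdots(x^2-a_g),\\
C':\quad y^2&=(x-v)(vx-\eps)(x^2-b_1)\cdots(x^2-b_g).
\end{align*}

{\rm (a)} There is a $2$--$2$ correspondence between $C$ and $C'$ inducing an isogeny $J(C)\to J(C')$ whose kernel is a maximal isotropic subgroup $(\Z/2\Z)^g$ of $J(C)[2]$. It is defined over $K(\sqrt A)$, where $A=2(v^2+1)\prod_i(v^2-a_i)$, and over $K$ if one of the curves is twisted by $A$.

\smallskip

{\rm (b)} For $g\geq 2$, the complex specializations of $C$ form a family of dimension $g+1$ in the moduli space of hyperelliptic curves of genus $g$.

\smallskip

{\rm (c)} $J(C)$ is absolutely simple.}

\bigskip

\noindent
{\sc Remarks.--} 1) The twist by $A$ appears in the proof in [6], although not in the statement. The condition $g\geq2$ in (b) is implicit there, and is necessary since the moduli space has dimension $1$ when $g=1$. In (c) we prove more: the endomorphism ring of $J(C)$ over $\overline K$ is $\Z$.

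\smallskip

2) The curve of pairs is an instance of the bigonal construction of Donagi and Pantazis [8], which Donagi and Livn\'e [2] applied to the isogeny in genus $2$. Brock and Howe [1, \S5.1] give a related dihedral construction in characteristic $2$. We need no theorem about these constructions.

\smallskip

3) The statement of the proposition in \S2.4 is known. It follows from the big monodromy theorem of J.-K. Yu and Hall [4], as explained in [3, \S1]. We observe that it applies to $C$ after a change of scale, and prove it directly, without monodromy. Differentiating periods is the classical method of Picard and Fuchs. For other infinitesimal arguments restricting isogenies and endomorphisms of Jacobians, see [7] and [5, \S3].

\section{Proof}

Curves are identified with their smooth projective models. The elements $v,b_1,\ldots,b_g$ generate $K$, so they are algebraically independent. Hence $C'$, like $C$, has genus $g$.

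\subsection{The correspondence}

Put $s=x^2$ and $F(s)=\prod_i(s-a_i)$. Then $C$ is the curve $y^2=f(x)$ with $f(x)=(x-v)(vx-1)F(s)$, and
\begin{equation}
\begin{aligned}
f(x)+f(-x)&=2v(s+1)F(s),\\
f(x)f(-x)&=(s-v^2)(v^2s-1)F(s)^2.
\end{aligned}
\end{equation}
The pairs of points $P=(x,y_1)$, $Q=(-x,y_2)$ of $C$ form the curve
$$\Gamma:\qquad y_1^2=f(x),\qquad y_2^2=f(-x).$$
It is geometrically irreducible, because $f(x)$, $f(-x)$ and their product each have a simple root. Let $\tau$ be the involution that exchanges $P$ and $Q$. The two maps
$$\pi:\Gamma\to C,\quad (P,Q)\mapsto P,\qquad\quad
\pi':\Gamma\to\Gamma/\tau,\quad (P,Q)\mapsto\{P,Q\}$$
have degree $2$, and their values together determine a general point of $\Gamma$. Thus $\Gamma$ is a $2$--$2$ correspondence between $C$ and $\Gamma/\tau$.

To identify $\Gamma/\tau$, take the sum and the normalized product of the ordinates:
$$u=y_1+y_2,\qquad z=\frac{\eps\,y_1y_2}{(s-v^2)F(s)}.$$
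By (1) we have $z^2=(v^2s-1)/(s-v^2)$, that is,
$$s=\frac{v^2z^2-1}{\delta},\qquad\text{where }\ \delta=z^2-v^2.$$
So the field $K(z,u)$ is fixed by $\tau$ and contains $x^2$. Adjoining $x$ to it gives $y_1-y_2=(f(x)-f(-x))/u$, hence all of $K(\Gamma)$. It is therefore the function field of $\Gamma/\tau$. The expression for $s$ gives
$$s+1=\frac{(v^2+1)(z^2-1)}{\delta},\quad
s-v^2=\frac{v^4-1}{\delta},\quad
s-a_i=\frac{(v^2-a_i)(z^2-b_i)}{\delta},$$
and so, by (1),
$$u^2=2F(s)\bigl(v(s+1)+\eps z(s-v^2)\bigr)
=\frac{A\,(z+\eps v)(vz-\eps)\prod_i(z^2-b_i)}{\delta^{g+1}}.$$
Clear the denominator by putting $w=\delta^{(g+1)/2}u$ if $g$ is odd, and $w=(z-v)\delta^{g/2}u$ if $g$ is even. In both cases
$$w^2=A\,(z-v)(vz-\eps)\prod_i(z^2-b_i).$$
Hence $\Gamma/\tau$ is the twist of $C'$ by $A$, and we identify it with $C'$ over $K(\sqrt A)$. (Replacing $F$ by $AF$ changes this last constant to $A^2$, and so moves the twist to $C$.)

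\subsection{The isogeny}

The correspondence and its transpose induce homomorphisms
$$\varphi=\pi'_*\pi^*:J(C)\to J(C'),\qquad \psi=\pi_*\pi'^*:J(C')\to J(C).$$
Let $P$ be a general point of $C$, and let $Q,\overline Q$ be the two points whose abscissa is opposite to that of $P$. Applying the correspondence and then its transpose gives
$$P\ \longmapsto\ \{P,Q\}+\{P,\overline Q\}\ \longmapsto\ 2P+Q+\overline Q.$$
The divisor $Q+\overline Q$ is a fibre of $x$, so its class does not depend on $P$. Therefore $\psi\varphi=2$, and $\varphi$ is an isogeny with kernel in $J(C)[2]$.

Pull-back and norm are dual for the canonical polarizations, so $\psi$ is the dual of $\varphi$. Hence $(\deg\varphi)^2=2^{2g}$, and $\ker\varphi\simeq(\Z/2\Z)^g$. The relation $\psi\varphi=2$ now says that $\varphi$ pulls the polarization of $J(C')$ back to twice that of $J(C)$, so its kernel is isotropic for the Weil pairing. This proves (a).

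\subsection{Dimension of the family}

Let $g\geq2$, and write $a_i=x_i^2$. On a dense open subset of $\C^{g+1}$, the parameters $(x_1,\ldots,x_g,v)$ give an ordered list of distinct branch points
$$(x_1,-x_1,\ldots,x_g,-x_g,v,1/v).$$
The isomorphism class of the curve determines this list up to a M\"obius transformation and one of finitely many reorderings.

Suppose that a M\"obius transformation $\mu$ carries one such list to another, term by term. Then $\mu(-x)=-\mu(x)$ holds at the four points $\pm x_1,\pm x_2$, hence identically. So $\mu$ preserves $\{0,\infty\}$, and $\mu(x)=cx^{\pm1}$. Finally $\mu(v)\mu(1/v)=1$ gives $c^2=1$, which leaves four choices for $\mu$. The map to the moduli space thus has finite fibres, and (b) follows.

\subsection{Absolute simplicity}

In the coordinates $X=vx$ and $Y=v^g\sqrt v\,y$, the curve $C$ becomes
$$Y^2=(X-t)(X-1)\prod_i(X^2-c_i),\qquad t=v^2,\quad c_i=v^2a_i.$$
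The elements $t,c_1,\ldots,c_g$ form a transcendence basis of $K$, and $t$ occurs in only one factor. Sending the $c_i$ to algebraically independent complex numbers, we embed $\overline K$ in $\overline{\C(t)}$. By Poincar\'e's reducibility theorem, an abelian variety with endomorphism ring $\Z$ is simple. So (c) is a consequence of the next statement.

\medskip

\noindent
{\sc Proposition.--} {\it Let $h\in\C[x]$ be squarefree of degree $2g+1\geq3$. Over $\overline{\C(t)}$, every endomorphism $e$ of the Jacobian of $C_t:y^2=(x-t)h(x)$ is multiplication by an integer.}

\medskip

Since $e$ is defined over a finite extension of $\C(t)$, it gives a holomorphic family of endomorphisms $e_t$ of $J(C_t)$, for $t$ in some small disc $\Delta$ containing no root of $h$. Choose a basis of $H_1(C_t,\Z)$ lying over fixed loops of the $x$-plane that avoid $\Delta$ and the roots of $h$. Taking periods identifies $H^1(C_t,\C)$ with $\C^{2g}$. On this space $e_t$ acts by an integer matrix $M$, which by continuity does not depend on $t$.

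For $-1\leq j\leq g-1$, let $p_j(t)\in\C^{2g}$ be the vector of periods of
$$\omega_j=(x-t)^j\,\frac{dx}{y}=(x-t)^{j-1/2}\,\frac{dx}{\sqrt{h(x)}}.$$
Differentiation under the integral sign gives
\begin{equation}
p_j'=\bigl(\tfrac12-j\bigr)\,p_{j-1}\qquad(0\leq j\leq g-1).
\end{equation}
The forms $\omega_0,\ldots,\omega_{g-1}$ are a basis of the holomorphic forms, so $M$ preserves the span $\Omega_t$ of $p_0(t),\ldots,p_{g-1}(t)$. The only pole of $\omega_{-1}$ is a double pole at $(t,0)$, necessarily without residue. A combination of the $\omega_j$ with zero periods is thus the differential of a function of degree at most $1$, which is constant because $g\geq1$. Hence {\it the $g+1$ vectors $p_{-1}(t),\ldots,p_{g-1}(t)$ are linearly independent} for every $t\in\Delta$.

Write
$$Mp_{g-1}=\lambda_0p_0+\cdots+\lambda_{g-1}p_{g-1},$$
where the $\lambda_j$ are holomorphic on $\Delta$. Suppose that $\lambda_m\not\equiv0$ for some $m<g-1$. Take the least such $m$, and differentiate $m+1$ times using (2). The left side becomes a multiple of $Mp_{g-2-m}$, which lies in $\Omega_t$. The right side becomes, modulo $\Omega_t$, a nonzero constant times $\lambda_mp_{-1}$. This contradicts the independence just proved.

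Thus $Mp_{g-1}=\lambda p_{g-1}$ with $\lambda=\lambda_{g-1}$. The function $\lambda$ is constant, since its values are eigenvalues of $M$. Repeated differentiation now gives
$$Mp_j=\lambda p_j\qquad(-1\leq j\leq g-1).$$
So $\lambda$ is a root of multiplicity at least $g+1$ of the characteristic polynomial of $M$, which is monic of degree $2g$ with integer coefficients. Any other conjugate of $\lambda$ would have the same multiplicity, which the degree forbids. Hence $\lambda\in\Z$. For every $t\in\Delta$ the endomorphism $e_t-\lambda$ kills all holomorphic $1$-forms, so it is zero. Therefore $e=\lambda$, which proves the proposition and the theorem.

\bigskip

\noindent
{\sc References}

\medskip

[1] B. W. Brock and E. W. Howe. {\it Purely inseparable Richelot isogenies}. arXiv:2002.02122.

\medskip

[2] R. Donagi and R. Livn\'e. {\it The arithmetic-geometric mean and isogenies for curves of higher genus}. Ann. Scuola Norm. Sup. Pisa 28, 1999, 323--339.

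\medskip

[3] J. Ellenberg, C. Elsholtz, C. Hall and E. Kowalski. {\it Non-simple abelian varieties in a family: geometric and analytic approaches}. J. London Math. Soc. 80, 2009, 135--154.

\medskip

[4] C. Hall. {\it Big symplectic or orthogonal monodromy modulo $\ell$}. Duke Math. J. 141, 2008, 179--203.

\medskip

[5] M. Luo and T. Watanabe. {\it Monodromy of divisors in moduli spaces of curves in positive characteristic}. arXiv:2611.36544.

\medskip

[6] J.-F. Mestre. {\it Couples de jacobiennes isog\`enes de courbes hyperelliptiques de genre arbitraire}. arXiv:0902.3470. English translation by B. Smith, 2011.

\medskip

[7] J. C. Naranjo and G. P. Pirola. {\it Hyperelliptic Jacobians and isogenies}. arXiv:1705.10154.

\medskip

[8] S. Pantazis. {\it Prym varieties and the geodesic flow on $SO(n)$}. Math. Ann. 273, 1986, 297--315.

\medskip

[9] B. Smith. {\it Families of explicit isogenies of hyperelliptic Jacobians}. arXiv:0909.5406.

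\medskip

[10] J. F. Voloch. {\it Recovering curves from isogeny classes of Prym varieties}. arXiv:2609.32065.

\end{document}
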